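# Hilbert series and skew fields of fractions for algebras of pseudo-roots of noncommutative polynomials

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove the conjecture that the quadratic algebra $Q_n$ embeds in the free skew field. This gives the Hilbert series of the algebra generated by the pseudo-roots of a generic noncommutative polynomial. For an arbitrary finite ranked poset $\Gamma$ we determine when the splitting algebra $A(\Gamma)$ embeds in a skew field and when it is a domain.

## Introduction

Let $F$ be a field, let $\mathcal C$ be the free skew field over $F$ generated by $x_1,\dots,x_n$, and let $t$ be a central variable. For each $A\subseteq\{1,\dots,n\}$ exactly one monic polynomial $P_A\in\mathcal C[t]$ of degree $|A|$ has all the $x_i$, $i\in A$, as right roots. By the work of I. Gelfand and V. Retakh [GR],
$$P_{A\cup i}=(t-x_{A,i})P_A,\qquad i\notin A,\tag{0.1}$$
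where $x_{A,i}$ is a conjugate of $x_i$. The rational functions $x_{A,i}$ are the *pseudo-roots* of $P_{\{1,\dots,n\}}$. They satisfy
$$x_{A\cup i,j}+x_{A,i}=x_{A\cup j,i}+x_{A,j},\qquad x_{A\cup i,j}\,x_{A,i}=x_{A\cup j,i}\,x_{A,j}.\tag{0.2}$$

I. Gelfand, V. Retakh and R. Wilson [GRW] introduced the abstract algebra $Q_n$ defined by the relations (0.2), together with its natural homomorphism $e:Q_n\to\mathcal C$. The main theorem of I. Gelfand, S. Gelfand, V. Retakh, S. Serconek and R. Wilson [GGRSW] is
$$H(Q_n,t)=\frac{1-t}{1-t(2-t)^n}.\tag{0.3}$$
For the pseudo-roots themselves (0.3) is only an upper bound, because they might satisfy relations which do not follow from (0.2). It is conjectured in the introduction of [GGRSW] that $e$ is an embedding.

Later work has mainly concerned the abstract algebra and its generalizations. The algebra $Q_n$ is Koszul [SW, Pi]. It belongs to the family of splitting algebras $A(\Gamma)$ introduced in [GRSW, RW]. Their Hilbert series were found in [RSW, RW], and their Koszulity was related to the topology of $\Gamma$ in [CPS, KS]. The problem of expressing some pseudo-roots rationally through others is studied in [RS]. To our knowledge the embedding conjecture has remained open. Our first result proves it.

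**Theorem 1.** *For every $n$ and every field $F$ the homomorphism $e:Q_n\to\mathcal C$ is injective. Hence the subalgebra $e(Q_n)\subset\mathcal C$ generated by the pseudo-roots is a graded Koszul algebra with defining relations (0.2), and*
$$H(e(Q_n),t)=\frac{1-t}{1-t(2-t)^n}.$$

We also settle the embedding question for all finite ranked posets. By a *ranked poset* we mean a finite poset $\Gamma$ with least element $*$ and a strictly increasing integer function $v\mapsto|v|$ with $|*|=0$. The algebra $A(\Gamma)$ is the universal $F$-algebra carrying monic polynomials $P_v$ of degree $|v|$ such that $P_v$ is a right divisor of $P_w$ whenever $v\le w$. The lattice of subsets of $\{1,\dots,n\}$ gives $Q_n$.

All skew fields below are $F$-algebras. This is no restriction on embeddings, since one may pass to the centralizer of $F$. A *realization* of $\Gamma$ over a skew field $D$ is a family of subspaces $L_v$ of a finite-dimensional right $D$-space such that $\dim L_v=|v|$, and $L_v\subseteq L_w$ if and only if $v\le w$.

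**Theorem 2.** *$A(\Gamma)$ embeds in a skew field if and only if $\Gamma$ has a realization over a skew field. If $\Gamma$ has a realization over $F$, then $A(\Gamma)$ embeds in a free skew field over $F$.*

**Theorem 3.** *$A(\Gamma)$ is a domain if and only if the following holds for all $u,v,w,y\in\Gamma$ with $v<w$ and $|w|=|v|+1$:*
$$\text{if } u\le w,\ u\le y \text{ and } v\le y,\quad\text{then } u\le v \text{ or } w\le y.\tag{0.4}$$

Every ranked lattice satisfies (0.4), since $u\vee v$ is either $v$ or $w$. Thus the lattice of flats of a matroid always gives a domain, and this domain embeds in a skew field exactly when the matroid is representable over one. The Fano plane gives an embeddable domain exactly in characteristic $2$, and a finite non-Desarguesian plane never does. (The first non-embeddable domain is due to Malcev [M].)

Section 1 describes representations of $A(\Gamma)$ by invariant subspaces, adapting the standard pairs of [GLR], and recalls the facts on skew fields that we need. Section 2 contains the main step (Proposition 2.3): each truncation of the regular representation is a direct summand of a limit of representations built from a given realization. Theorems 1 and 2 are deduced in Sections 3 and 4. In Sections 5 and 6 we construct an algebra $S$ which replaces the skew field when there is no realization, and we show that (0.4) makes $S$ a domain. Theorem 3 is proved in Section 7.

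## 1. Generalities about $A(\Gamma)$

Write $\Gamma_+=\Gamma\setminus\{*\}$, which we assume to be nonempty. The generators of $A(\Gamma)$ are the non-leading coefficients of the $P_v$. The relations say that $P_w$ leaves remainder zero on right division by $P_v$, for $v<w$. Giving the coefficient of $t^{|v|-i}$ in $P_v$ degree $i$ makes $A(\Gamma)$ a graded algebra with finite-dimensional components.

This is the algebra attached to the Hasse graph of $\Gamma$ in [GRSW, RW]: the polynomial of an edge from $w$ to $v$ is the quotient of $P_w$ by $P_v$.

**Lemma 1.1.** *$P_u$ is a right divisor of $P_v$ in $A(\Gamma)[t]$ only if $u\le v$.*

*Proof:* We may assume $u\ne *$. Send $P_y$ to $t^{|y|-1}(t-1)$ if $y\ge u$, and to $t^{|y|}$ otherwise. The required divisibilities hold, so this defines a homomorphism $A(\Gamma)\to F$. The image of $P_u$ divides that of $P_v$ only if $v\ge u$. ∎

Let $K$ be an $F$-algebra. An *arrangement* over $K$ is a right $K$-module $M$ with an endomorphism $X$ and $X$-invariant submodules $M_v$, $v\in\Gamma$, such that $M_*=0$ and $M_v\subseteq M_w$ for $v\le w$. A $K$-linear map $c:M\to W$ is *regular at $v$* if
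$$V_v=(c,cX,\dots,cX^{|v|-1}):M_v\to W^{|v|}$$
is bijective. It is *regular* if this holds for all $v\in\Gamma_+$.

**Lemma 1.2.** *A regular map $c$ determines a homomorphism $\rho_c:A(\Gamma)\to\operatorname{End}_KW$ such that $\rho_c(P_v)$ generates the left ideal*
$$I_v=\Big\{\sum a_it^i\in(\operatorname{End}_KW)[t]\ \Big|\ \sum a_icX^i \text{ vanishes on } M_v\Big\}.$$

*Proof:* $I_v$ is a left ideal because $XM_v\subseteq M_v$. Since $V_v$ is bijective, $I_v$ contains no nonzero polynomial of degree less than $|v|$ and exactly one monic polynomial of degree $|v|$. By division with remainder, this polynomial generates $I_v$. Finally $I_w\subseteq I_v$ for $v\le w$. ∎

Clearly $\rho_{c\oplus c'}=\rho_c\oplus\rho_{c'}$. Suppose that $M$ and $W$ are free of finite rank and that the columns of a matrix $B_v$ form a basis of $M_v$. Then $V_v$ is the matrix with block rows $cX^iB_v$, $0\le i<|v|$, and the non-leading coefficients of $\rho_c(P_v)$ are the blocks of
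$$-cX^{|v|}B_vV_v^{-1}.\tag{1.1}$$
This formula is compatible with ring homomorphisms.

**Lemma 1.3.** *Every homomorphism $\rho:A(\Gamma)\to\operatorname{End}_KW$ equals $\rho_c$ for a regular map $c$ on an arrangement $T=\sum_vT_v$. If $K=F$ and $W=A(\Gamma)/A(\Gamma)_{>r}$, then $T$ is finite-dimensional and $X$ is nilpotent.*

*Proof:* The sequences $(y_0,y_1,\dots)$ in $W$ form a left $A(\Gamma)[t]$-module, in which $t$ acts by the shift $X(y_0,y_1,\dots)=(y_1,y_2,\dots)$. Let $T_v$ be the kernel of $P_v$, let $T=\sum T_v$, and let $c$ take a sequence to $y_0$. The first $|v|$ terms of an element of $T_v$ are arbitrary and determine the others. So $c$ is regular and $\rho_c=\rho$.

For an element of $T_v$, induction on $j$ gives $y_j\in\sum_{i<|v|}A(\Gamma)_{j-i}\,y_i$. If $W=A(\Gamma)/A(\Gamma)_{>r}$, this vanishes for $j\ge r+|v|$. ∎

We use two standard facts on free ideal rings (firs). Free algebras, and polynomial rings $D[x]$ over skew fields, are firs. An $l\times l$ matrix is *full* if it is not the product of an $l\times(l-1)$ and an $(l-1)\times l$ matrix.

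**(F1)** A fir $R$ embeds in a skew field $\mathcal F(R)$, its universal field of fractions, over which every full matrix over $R$ is invertible [C1, Chapter 7]. By definition $\mathcal C=\mathcal F(F\langle x_1,\dots,x_n\rangle)$.

**(F2)** The coproduct of two firs over a common skew subfield is a fir. The coproduct of two domains over a common skew subfield is a domain. See [B1] and [C2, §5.3].

The next lemma is a form of Cohn's specialization principle.

**Lemma 1.4.** *Let $R$ be a fir, $K$ a skew field, and $\alpha:R\to\operatorname{Mat}_d(K)$ a homomorphism. Let $\Sigma$ be the set of square matrices over $R$ with invertible image. There is a ring $\mathcal O$ with $R\subseteq\mathcal O\subseteq\mathcal F(R)$ such that every matrix in $\Sigma$ is invertible over $\mathcal O$ and $\alpha$ extends to $\mathcal O$.*

*Proof:* Comparing ranks over $K$ shows that the matrices in $\Sigma$ are full. Let $\mathcal O$ consist of all $aH^{-1}b$, where $H\in\Sigma$, $a$ is a row over $R$ and $b$ is a column over $R$. We have
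$$aH^{-1}b-a'H'^{-1}b'=(a\ \ {-a'})\begin{pmatrix}H&0\\0&H'\end{pmatrix}^{-1}\begin{pmatrix}b\\b'\end{pmatrix},$$
$$aH^{-1}b\cdot a'H'^{-1}b'=(a\ \ 0)\begin{pmatrix}H&-ba'\\0&H'\end{pmatrix}^{-1}\begin{pmatrix}0\\b'\end{pmatrix}.$$
So $\mathcal O$ is a ring, and it suffices to show that $aH^{-1}b=0$ implies $\alpha(a)\alpha(H)^{-1}\alpha(b)=0$.

Let $H$ have size $l$. If $aH^{-1}b=0$, then $\left(\begin{smallmatrix}H&b\\a&0\end{smallmatrix}\right)$ is singular over $\mathcal F(R)$, and so is not full. Its image therefore has rank at most $ld$ over $K$. Since $\alpha(H)$ has rank $ld$, the Schur complement of $\alpha(H)$ vanishes. ∎

## 2. Degenerations of arrangements

Define an *$m$-fold realization* $L=(L_v)$ over $D$ in the same way as a realization, but with $\dim L_v=m|v|$. If $U$ is an $F$-space with an operator $X_0$, then $L\otimes_FU$ is an arrangement, with operator $1\otimes X_0$ and subspaces $L_v\otimes U$.

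Over a commutative field, the first step in the following proof is a special case of Rosenbrock's theorem [Ro].

**Lemma 2.1.** *Let $D$ be a skew field with infinite center. Let $M$ be a finite-dimensional arrangement over $D$ such that $X$ is nilpotent, $\dim\ker X\le d$, and $\dim M_v=d|v|$ for all $v$. Then there is a regular map $M\to D^d$.*

*Proof:* Fix $v\in\Gamma_+$ and put $k=|v|$. The dual space $H$ of $M_v$ is a left $D[t]$-module, where $t$ acts by composition with $X$. It is killed by a power of $t$, has dimension $kd$, and is generated by $d$ elements. We claim that any such module has a basis of the form $\{t^jg_i\mid 0\le j<k,\ 1\le i\le d\}$.

This is clear for $d=1$. For $d>1$ write $H=\bigoplus_{i=1}^dD[t]h_i$, with summands of dimensions $a_1\ge\dots\ge a_d\ge0$. Then $a_1\ge k\ge a_d$, so $g_d=t^{a_1-k}h_1+h_d$ generates a submodule of dimension $k$. The quotient has dimension $k(d-1)$ and is generated by $h_1,\dots,h_{d-1}$. The claim follows by induction.

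Extending the functionals $g_i$ to $M$ gives a map $M\to D^d$ which is regular at $v$.

If $c$ is regular at $v$ and $c'$ is arbitrary, then $(1-\lambda)c+\lambda c'$ is regular at $v$ for all but finitely many central $\lambda$. Indeed, an operator on a finite-dimensional space has only finitely many central eigenvalues. The same holds with $c$ and $c'$ interchanged. So a suitable combination is regular wherever either $c$ or $c'$ is, and we may treat the elements of $\Gamma_+$ one at a time. ∎

If $M'\subseteq M''$ are $X$-invariant subspaces of an arrangement $M$, then the *subquotient* $M''/M'$ is an arrangement, with subspaces $((M_v\cap M'')+M')/M'$.

**Lemma 2.2.** *Let $L$ be an $m$-fold realization over a skew field $D$ with infinite center. Let $T=\sum T_v$ be an arrangement over $F$, and let $U_0=\bigoplus_{v\in\Gamma_+}T_v$ be the external direct sum, with its natural operator. Then $D\otimes_FT$ is isomorphic to a subquotient of $L\otimes_FU_0$.*

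*Proof:* A vector space over an infinite field is not a finite union of proper subspaces. So for each $v\in\Gamma_+$ we can choose $l_v\in L_v$ lying in no $L_w$ with $w\not\ge v$. In particular $l_v\neq0$. Put $M''=\bigoplus_vl_vD\otimes T_v$. This subspace is invariant, and
$$M''\cap(L_w\otimes U_0)=\bigoplus_{v\le w}l_vD\otimes T_v.$$
The map $l_va\otimes y\mapsto a\otimes y$ takes $M''$ onto $D\otimes T$, commutes with the operators, and takes this intersection onto $D\otimes T_w$. Let $M'$ be its kernel. ∎

**Proposition 2.3.** *Let $L$ be an $m$-fold realization of $\Gamma$ over $D$, and let $\Phi$ be a finite set of nonzero elements of $A(\Gamma)$. There exist a finite-dimensional $F$-space $U$ with a nilpotent operator $X_0$, a skew field $K\supseteq D$, and a regular map*
$$C:(L\otimes_FU)\otimes_DK\to K^d,\qquad d=m\dim U,$$
*such that $\rho_C(f)\ne0$ for all $f\in\Phi$. If $D$ is commutative, then $K$ may be taken commutative.*

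*Proof:* Replacing $D$ by a skew field of Laurent series in a central variable, we may assume that its center is infinite. Choose $r$ so that every $f\in\Phi$ acts nontrivially on $W=A(\Gamma)/A(\Gamma)_{>r}$. Put $d_0=\dim W$, and let $c_0:T\to W$ be given by Lemma 1.3.

Take $M'\subseteq M''\subseteq L\otimes U_0$ as in Lemma 2.2. For $p\ge1$ put $U=U_0\oplus F[t]/(t^p)$, with $X_0$ acting on the second summand as $t$, and put $M=L\otimes U$. Then
$$\operatorname{gr}M=M'\oplus M''/M'\oplus M/M''\cong(D\otimes T)\oplus T',\qquad T'=M'\oplus M/M''.$$
Since $\dim(\operatorname{gr}M)_v=\dim M_v=d|v|$, we have $\dim T'_v=(d-d_0)|v|$.

The arrangement $T'$ is the direct sum of $L\otimes F[t]/(t^p)$ and an arrangement independent of $p$. So the dimension of the kernel of its operator does not depend on $p$, whereas $d$ tends to infinity with $p$. For large $p$, Lemma 2.1 gives a regular map $c':T'\to D^{d-d_0}$. Then $\bar c=(1\otimes c_0)\oplus c'$ is regular on $\operatorname{gr}M$, and $\rho_{\bar c}(f)\neq0$ for $f\in\Phi$.

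It remains to deform $\operatorname{gr}M$ to $M$. Write $M=M^0\oplus M^1\oplus M^2$, where $M^0=M'$ and $M^0\oplus M^1=M''$. This identifies the vector spaces $M$ and $\operatorname{gr}M$. Let $K=D((s))$ with $s$ central, let $\gamma$ act on $M^j\otimes K$ as $s^{-j}$, and set $C=\bar c\gamma$. Since $M'$ and $M''$ are invariant, $\gamma X\gamma^{-1}$ has entries in $D[s]$ and reduces modulo $s$ to the operator of $\operatorname{gr}M$.

Choose a basis of $M_v\cap M'$, extend it to $M_v\cap M''$, and then extend it to $M_v$. Multiply the vectors chosen at these three steps by $1$, $s$ and $s^2$ respectively, and let $B_v$ be the resulting matrix. Then $\gamma B_v$ has entries in $D[s]$ and reduces to a basis of $(\operatorname{gr}M)_v$. Moreover
$$CX^iB_v=\bar c\,(\gamma X\gamma^{-1})^i\,\gamma B_v.$$
Thus the matrix $V_v$ for $C$ is invertible modulo $s$, and hence over $D[[s]]$. So $C$ is regular. By (1.1), $\rho_C$ takes values in $\operatorname{Mat}_d(D[[s]])$ and reduces to $\rho_{\bar c}$. Therefore $\rho_C(f)\ne0$. ∎

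## 3. Proof of Theorem 1

We prove slightly more. Let $\Delta$ be a simplicial complex with vertex set $\{1,\dots,n\}$. We regard it as a poset with least element $\emptyset$, ranked by cardinality.

Consider the arrangement $\mathcal C^n$, with $X=\operatorname{diag}(x_1,\dots,x_n)$ and the coordinate subspaces indexed by $\Delta$. For $c=(1,\dots,1)$ the matrix $V_A$ is the Vandermonde matrix
$$V_A(x)=(x_i^j)_{0\le j<|A|,\ i\in A}.$$
It is full, since its determinant in commuting variables is nonzero. So $c$ is regular, and $\rho_c(P_A)$ is the monic polynomial with right roots $x_i$, $i\in A$. Write $e_\Delta=\rho_c$. For the full simplex, $e_\Delta=e$ by (0.1).

**Proposition 3.1.** *The map $e_\Delta:A(\Delta)\to\mathcal C$ is injective. The subalgebra of $\mathcal C$ generated by the $x_{A,i}$ with $A\cup i\in\Delta$ has Hilbert series*
$$\frac{1-t}{1-t\sum_{A\in\Delta}(1-t)^{|A|}}.$$

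*Proof:* Let $0\ne f\in A(\Delta)$. Apply Proposition 2.3 to the realization of $\Delta$ by coordinate subspaces of $F^n$. We obtain a field $K$, a matrix $X_0\in\operatorname{Mat}_d(F)$, and a regular map $C=(C_1,\dots,C_n)$, $C_i\in\operatorname{Mat}_d(K)$, with $\rho_C(f)\ne0$.

Regularity at $\{i\}$ says that $C_i$ is invertible. Put $\xi_i=C_iX_0C_i^{-1}$. Since $C_iX_0^j=\xi_i^jC_i$, the matrix $V_A$ for $C$ is $V_A(\xi)\operatorname{diag}(C_i)_{i\in A}$. Hence $V_A(\xi)$ is invertible for all $A\in\Delta$.

Apply Lemma 1.4 to the homomorphism $\alpha:x_i\mapsto\xi_i$. By (1.1), $e_\Delta$ takes values in $\mathcal O$. The diagonal factor cancels in (1.1), so $\alpha e_\Delta=\rho_C$. Thus $e_\Delta(f)\ne0$.

Theorem 2 of [RSW] states that if every covering relation of $\Gamma$ raises the rank by one, then
$$\frac{1-t}{H(A(\Gamma),t)}=1-t\sum_{u\le v}\mu(u,v)\,t^{|v|-|u|},$$
where $\mu$ is the Möbius function. For $\Delta$ we have $\mu(B,A)=(-1)^{|A|-|B|}$, which gives the stated series. ∎

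For the full simplex $\sum_A(1-t)^{|A|}=(2-t)^n$. Since $Q_n$ is Koszul [SW, Pi], Theorem 1 follows.

## 4. Proof of Theorem 2

Suppose that $A(\Gamma)$ is a subalgebra of a skew field $D$. Lemma 1.3, with $W=K=D$, gives subspaces $T_v$ of dimension $|v|$ with $T_u\subseteq T_v$ for $u\le v$. Conversely, if $T_u\subseteq T_v$, then $P_v\in I_u=D[t]P_u$ by Lemma 1.2. Division by a monic polynomial can be carried out in $A(\Gamma)[t]$, so $u\le v$ by Lemma 1.1. Thus $(T_v)$ is a realization.

Now let $L_v\subseteq D^N$ be a realization, and let the columns of $B_v$ be a basis of $L_v$. By (F2) the coproduct
$$R=D[x]*_FF\langle c_1,\dots,c_N\rangle$$
is a fir. Since $x$ commutes with the entries of $B_v$, the column spaces of the $B_v$ form an arrangement in $\mathcal F(R)^N$ with $X=x\cdot1$. Let $c=(c_1,\dots,c_N)$. The matrices $V_v$ for $c$ have entries in $R$.

Given $0\neq f\in A(\Gamma)$, take $K$, $X_0$ and $C=(C_1,\dots,C_N)$ from Proposition 2.3. Define $\alpha:R\to\operatorname{Mat}_d(K)$ by sending $a\in D$ to $a\cdot1$, $x$ to $X_0$, and $c_i$ to $C_i$. This is possible because the entries of $X_0$ lie in $F$.

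The columns of $\alpha(B_v)$ form a basis of $(L_v\otimes U)\otimes K$. So $\alpha(V_v)$ is the matrix $V_v$ for $C$, which is invertible. By Lemma 1.4, $c$ is regular, $\rho_c$ takes values in $\mathcal O$, and $\alpha\rho_c(f)=\rho_C(f)\ne0$.

The homomorphism $\rho_c:A(\Gamma)\to\mathcal F(R)$ does not depend on $f$, so it is injective. If $D=F$, then $R$ is a free algebra. This proves Theorem 2. ∎

The polynomials $\rho_c(P_v)$ are Wedderburn polynomials. The correspondence between such polynomials and subspaces over a centralizer is studied in [LL].

## 5. The algebra $S$ and the associated graded algebra $\operatorname{gr}S$

Let $\Pi$ be a finite poset with a strictly increasing rank function taking values in $\{1,\dots,N-1\}$. For $v\in\Pi$ let $Z_v$ be the $N\times N$ matrix whose $(i,j)$ entry is a variable $z_v(i,j)$ if $j\le|v|<i$, and is zero otherwise. Let $E_k$ be the diagonal projection onto the first $k$ coordinates, and let $\epsilon_k$ be the $k$-th standard column. Write $E_v=E_{|v|}$. Then $Z_v=(1-E_v)Z_vE_v$, and $\pi_v=E_v+Z_v$ is idempotent.

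Let $S=S(\Pi)$ be the $F$-algebra generated by the $z_v(i,j)$, subject to $(1-\pi_w)\pi_v=0$ for $v<w$. Thus the relations are the entries of
$$\mathcal R_{w,v}=Z_wZ_v-(1-E_w)Z_v+Z_wE_v,\qquad v<w.\tag{5.1}$$
The algebra $S$ is graded by the *degree*, $\deg z_v(i,j)=i-j$. It is also filtered by the *length* of words. We write $\operatorname{gr}S$ for the graded algebra associated with this filtration.

There is a left-right symmetry. Give the opposite poset the rank function $N-|v|$. Then
$$z_v(i,j)\mapsto-z_v(N+1-j,N+1-i)$$
defines an anti-isomorphism $S(\Pi)\to S(\Pi^{\rm op})$. Indeed, combined with reflection of matrices in the antidiagonal, it takes $\pi_v$ to $1-\pi_v$. Note that $\Pi$ satisfies (0.4) if and only if $\Pi^{\rm op}$ does.

**Lemma 5.1.** *The words containing no subword $z_w(i,|w|)\,z_v(|w|,j)$ with $v<w$ form a basis of $S$. The algebra $\operatorname{gr}S$ has the defining relations $Z_wZ_v=0$, $v<w$.*

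*Proof:* Order the variables so that a larger second index gives a larger variable. Order words by length and then lexicographically. The excluded subwords are the leading words of the nonzero entries of (5.1), and they are distinct. Their only overlaps are
$$z_w(i,|w|)\,z_v(|w|,|v|)\,z_u(|v|,j),\qquad u<v<w.$$
Over the free algebra we have
$$\mathcal R_{w,v}Z_u-Z_w\mathcal R_{v,u}=\mathcal R_{w,u}-(1-E_w)\mathcal R_{v,u}-\mathcal R_{w,v}E_u,$$
since both sides equal $Z_wZ_u-(1-E_w)Z_vZ_u-Z_wZ_vE_u$. The $(i,j)$ entry of the left side is
$$\sum_{|u|<l\le|v|}\mathcal R_{w,v}(i,l)\,z_u(l,j)-\sum_{|v|<l\le|w|}z_w(i,l)\,\mathcal R_{v,u}(l,j).$$
The last terms of these two sums have the overlap as their leading word. All the other terms, on both sides, have smaller leading words. So the overlaps are resolvable, and the diamond lemma [B2] gives the basis.

The same argument, with right side zero, gives the same basis for the algebra with relations $Z_wZ_v=0$. Hence its natural surjection onto $\operatorname{gr}S$ is bijective. ∎

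The *type* of a word $z_{v_1}(i_1,j_1)\cdots z_{v_l}(i_l,j_l)$ is the string $(v_1,\dots,v_l)$, and $v_h$ is its $h$-th *vertex*. By Lemma 5.1, $\operatorname{gr}S$ is graded by types. The first and last vertices of an element of $\operatorname{gr}S$ are those of its nonzero components.

Let $G(w,v)$ be the space $E_w\operatorname{Mat}_N(F)(1-E_v)$ if $v\not<w$. If $v<w$, let it be the quotient of this space by $F(E_w-E_v)$.

**Lemma 5.2.** *The component of $\operatorname{gr}S$ of type $(v_1,\dots,v_l)$ is isomorphic to*
$$F^{1\times N}(1-E_{v_1})\otimes G(v_1,v_2)\otimes\dots\otimes G(v_{l-1},v_l)\otimes E_{v_l}F^{N\times1},\tag{5.2}$$
*where $\mathbf r\otimes H_1\otimes\dots\otimes H_{l-1}\otimes\mathbf s$ corresponds to $\mathbf rZ_{v_1}H_1Z_{v_2}\cdots H_{l-1}Z_{v_l}\mathbf s$.*

*Proof:* Before quotients are taken, this map sends tensor products of standard basis elements bijectively to the words of the given type. For $v<w$ we have $Z_wZ_v=Z_w(E_w-E_v)Z_v$. So the relations in positions $h,h+1$ span exactly the tensors with $H_h=E_{v_h}-E_{v_{h+1}}$, when $v_{h+1}<v_h$. ∎

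**Corollary 5.3.** *Let $a$ be a row, $b$ a column, and $f,g$ elements over $\operatorname{gr}S$, each homogeneous with respect to length.*

*(a) If $aZ_vb=0$, then $aZ_v=0$ or $Z_vb=0$.*

*(b) If $Z_wb=0$, then $E_wb=\sum_{u<w}E_wZ_ub_u$ for some columns $b_u$.*

*(c) If $aZ_y\neq0$, $Z_ub\ne0$, $|u|<|y|$ and $aZ_yZ_ub=0$, then $u<y$.*

*(d) If $f,g\ne0$ and $fg=0$, then there is a $k$ such that every last vertex $w$ of $f$ and every first vertex $v$ of $g$ satisfy $v<w$, $|w|=k$ and $|v|=k-1$. Moreover, for some rows $a_w$ and columns $b_v$,*
$$f=\sum_wa_wZ_w\epsilon_k,\qquad g=\sum_v\epsilon_k^TZ_vb_v.$$

*Proof:* Since the lengths are fixed, different pairs of types contribute to different components of a product. So we may assume that each of $a,b,f,g$ has a single type.

Under (5.2), $aZ_v\mathbf s$ corresponds to $[a]\otimes\mathbf s$, where $[a]$ lies in the product of all the factors but the last. Similarly $\mathbf rZ_vb$ corresponds to $\mathbf r\otimes[b]$. Then $aZ_vb$ corresponds to $[a]\otimes[b]$. Likewise $aZ_yZ_ub$ corresponds to $[a]\otimes(E_y-E_u)\otimes[b]$, with $[a]$ taken at $y$ and $[b]$ at $u$. This proves (a) and (c).

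In (b) we may replace $b$ by $E_wb$. If $b$ is scalar, it is then zero. Otherwise let $u$ be its first vertex. The map $b\mapsto[b]$ is the tensor product of an identity map with the projection $E_w\operatorname{Mat}_N(F)(1-E_u)\to G(w,u)$. Its kernel is zero unless $u<w$, and then it consists of the columns $(E_w-E_u)Z_ub_u=E_wZ_ub_u$.

In (d) both lengths are positive. Write $f=\sum\lambda_i\otimes\mathbf s_i$ and $g=\sum\mathbf r_j\otimes\mu_j$, where the $\lambda_i$ are linearly independent, so are the $\mu_j$, and $\mathbf s_i,\mathbf r_j\neq0$. Then $fg=\sum\lambda_i\otimes\mathbf s_i\mathbf r_j\otimes\mu_j$. So each of the rank one matrices $\mathbf s_i\mathbf r_j$ vanishes in $G(w,v)$. Hence $v<w$ and $E_w-E_v=\epsilon_k\epsilon_k^T$ with $k=|w|$. It follows that $\mathbf s_i\in F\epsilon_k$ and $\mathbf r_j\in F\epsilon_k^T$. ∎

## 6. Zero divisors in $S$

Throughout this section $\Pi$ satisfies (0.4). We use the same letter for a homogeneous row or column over $\operatorname{gr}S$ and for a lift of it to $S$.

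Suppose that $f,g\in S$ are nonzero elements with $fg=0$. Let their lengths be $p,q$, and let $\bar f,\bar g\in\operatorname{gr}S$ be their leading terms.

**Lemma 6.1.** *There are $v<w$, of ranks $k-1$ and $k$, such that*
$$\bar f=\sum_ya'_yZ_yZ_w\epsilon_k,\qquad\bar g=\sum_u\epsilon_k^TZ_vZ_ub'_u.\tag{6.1}$$
*Here all the summands are nonzero, and*
$$y>v,\quad y\not\ge w,\quad|y|>k;\qquad u<w,\quad u\not\le v,\quad|u|<k-1.$$
*In particular $p,q\ge2$.*

*Proof:* We have $\bar f\bar g=0$. Let $\mathcal W$ be the set of last vertices of $\bar f$ and $\mathcal V$ the set of first vertices of $\bar g$. Take $k$ from Corollary 5.3(d) and put $\epsilon=\epsilon_k$. Then
$$f=\sum_{w\in\mathcal W}a_wZ_w\epsilon+f',\qquad g=\sum_{v\in\mathcal V}\epsilon^TZ_vb_v+g',$$
where $a_w,f'$ have length at most $p-1$ and $b_v,g'$ have length at most $q-1$. We may take $a_w=a_w(1-E_k)$ and $b_v=E_{k-1}b_v$. Let $\bar f',\bar g'$ be the classes of $f',g'$ in lengths $p-1,q-1$.

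For any $v<w$ of ranks $k-1$ and $k$, relation (5.1) reads
$$Z_w\epsilon\epsilon^TZ_v=(1-E_k)Z_v-Z_wE_{k-1}.\tag{6.2}$$
So in length $p+q-1$ the equation $fg=0$ gives
$$\sum_{w,v}a_w(Z_v-Z_w)b_v+\bar f\bar g'+\bar f'\bar g=0.$$
Collect the terms whose $p$-th vertex is a given $w\in\mathcal W$. We obtain $a_wZ_wb=0$ in $\operatorname{gr}S$, where
$$b=\sum_vb_v-\epsilon\bar g'=E_kb.$$
By Corollary 5.3(a), $Z_wb=0$ for every $w\in\mathcal W$. By Corollary 5.3(b), $b=\sum_uE_kZ_ub'_u$, where $u$ runs over the first vertices of $b$, and each such $u$ lies below every element of $\mathcal W$.

Suppose first that $\mathcal V=\{v\}$. Since $Z_v\epsilon=0$ and $Z_vE_k=Z_v$, we get
$$\bar g=\epsilon^TZ_vb=\sum_u\epsilon^TZ_vZ_ub'_u.$$
In $\operatorname{gr}S$ we have $Z_vZ_u=0$ if $u<v$ or $|u|\ge|v|$. Discarding zero terms gives the second formula of (6.1). As $\bar g\ne0$, some $u\not\le v$ lies below every element of $\mathcal W$.

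If $|\mathcal V|\ge2$, two distinct elements $u,v\in\mathcal V$ have the same property. So in either case (0.4), applied to any $w,y\in\mathcal W$, gives $w\le y$. Hence $|\mathcal W|=1$.

By symmetry $|\mathcal V|=1$. Thus the second formula of (6.1) holds, and by symmetry so does the first. ∎

**Proposition 6.2.** *If $\Pi$ satisfies (0.4), then $S(\Pi)$ is a domain, over any ground field.*

*Proof:* Suppose that $f,g$ as above exist. Use the notation of Lemma 6.1, with $\epsilon=\epsilon_k$. Put
$$\xi=\pi_w\epsilon=\epsilon+Z_w\epsilon,\qquad\eta=\epsilon^T(1-\pi_v)=\epsilon^T-\epsilon^TZ_v.$$
Since $\pi_wE_w=\pi_w$ and $E_v(1-\pi_v)=0$, we have
$$\xi\eta=\pi_w(E_w-E_v)(1-\pi_v)=\pi_w-\pi_v.$$

Define
$$a=-\sum_ya'_y(1-\pi_y),\qquad b=-\sum_u\pi_ub'_u.$$
By (6.1), $f=a\xi+f''$ and $g=\eta b+g''$. Here $a,f''$ have length at most $p-1$, and $b,g''$ have length at most $q-1$. Since $v<y$ and $u<w$, we have $a\pi_v=0$ and $\pi_wb=b$. Hence $a\xi\eta b=ab$, and
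$$0=ab+a\xi g''+f''\eta b+f''g''.\tag{6.3}$$

Let $\bar f'',\bar g''$ be the classes of $f'',g''$ in lengths $p-1,q-1$. In length $p+q-1$, (6.3) gives $\bar f\bar g''+\bar f''\bar g=0$. The two summands have $p$-th vertices $w$ and $v$ respectively, so both vanish. By Corollary 5.3(d),
$$g''=\sum_{v'}\epsilon^TZ_{v'}b''_{v'}+h,$$
where the sum, possibly empty, is over $v'<w$ of rank $k-1$, and $b''_{v'},h$ have length at most $q-2$. By (6.2),
$$\xi g''=\epsilon g''+\sum_{v'}\big((1-E_k)Z_{v'}-Z_wE_{k-1}\big)b''_{v'}+Z_w\epsilon h.$$
Thus $g''$ and $\xi g''$ have length at most $q-1$, and in that length their first vertices have rank $k-1$ or $k$. By symmetry $f''\eta$ has length at most $p-1$, and in that length its last vertices have rank $k-1$ or $k$.

All four terms of (6.3) therefore have length at most $p+q-2$. In that length consider the types whose $(p-1)$-st vertex has rank greater than $k$ and whose $p$-th vertex has rank less than $k-1$. The last three terms have no components of these types. The class of $ab$ is $-\sum_{y,u}a'_yZ_yZ_ub'_u$, and all its components have these types. Hence $a'_yZ_yZ_ub'_u=0$ for every pair $y,u$ in (6.1).

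Corollary 5.3(c) now gives $u<y$. But $u<w$, $v<y$, $u\not\le v$ and $w\not\le y$. This contradicts (0.4). ∎

## 7. Proof of Theorem 3

Suppose first that $A(\Gamma)$ is a domain, and let $u,v,w,y$ satisfy the hypotheses of (0.4). Write $P_w=(t-\xi)P_v$ and $P_y=HP_v$. Dividing $H$ by $t-\xi$ on the right gives
$$P_y=H'P_w+aP_v,\qquad a\in A(\Gamma).$$
Since $P_u$ right divides $P_y$ and $P_w$, it right divides $aP_v$. So $ar=0$, where $r$ is the remainder of $P_v$ on right division by $P_u$. Hence $a=0$ or $r=0$. By Lemma 1.1, $w\le y$ or $u\le v$.

Conversely, assume (0.4), and let $f,g\in A(\Gamma)$ be nonzero. We shall construct a homomorphism from $A(\Gamma)$ to a domain which kills neither of them.

Put $N=1+\max|v|$ and $S=S(\Gamma_+)$. Let $\Gamma'$ be obtained from $\Gamma$ by adjoining a chain $o_1<\dots<o_{N-1}$ above $*$, with $|o_k|=k$, whose elements are incomparable with those of $\Gamma_+$. The map $A(\Gamma)\to A(\Gamma')$ is injective, since $P_{o_k}\mapsto t^k$ defines a left inverse.

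Set $Z_{o_k}=0$, $\pi_{o_k}=E_k$ and $\pi_*=0$. For $v\in\Gamma'$ let $B_v$ consist of the first $|v|$ columns of $\pi_v$. Let $\sigma:S\to\operatorname{Mat}_m(F)$ be the regular representation of the quotient of $S$ by its components of degree at least $N$.

**Lemma 7.1.** *The column spaces $L_v$ of the matrices $\sigma(B_v)$ form an $m$-fold realization of $\Gamma'$ over $F$.*

*Proof:* The top square block of $B_v$ is the identity, so $\dim L_v=m|v|$. Since $L_v$ is the image of the idempotent $\sigma(\pi_v)$, we have $L_v\subseteq L_w$ exactly when $\sigma((1-\pi_w)\pi_v)=0$. The entries of $(1-\pi_w)\pi_v$ have degree less than $N$. So it suffices to show that this matrix is nonzero over $S$ when $v\not\le w$.

If $|v|>|w|$, its diagonal is nonzero. Otherwise it equals $(1-E_w)Z_v-Z_wE_v-Z_wZ_v$, where $v\ne w$ and at least one of $v,w$ lies in $\Gamma_+$. Its $(N,1)$ entry is then a nontrivial combination of the basis words of Lemma 5.1. ∎

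Apply Proposition 2.3 to this realization and to $\Phi=\{f,g\}$. We obtain a commutative field $K$, a nilpotent operator $X_0$ on a space $U$, and a regular map $C=(C_1,\dots,C_N)$ with $\rho_C(f),\rho_C(g)\neq0$. Identify $K^d$ with $F^m\otimes U\otimes K$. Then $\sigma(S)$, $X_0$ and the $C_i$ lie in $\operatorname{Mat}_d(K)$, and $X_0$ commutes with $\sigma(S)$.

Let $\tau$ be an indeterminate. Define
$$\alpha:F\langle x,c_1,\dots,c_N\rangle\to\operatorname{Mat}_d(K(\tau)),\qquad x\mapsto X_0+\tau,\quad c_i\mapsto C_i,$$
and extend $\alpha$ to the ring $\mathcal O$ of Lemma 1.4. This ring is a domain, since it lies in a skew field. It contains $F(x)$, since $h(X_0+\tau)$ is invertible for every nonzero $h\in F[x]$. By Proposition 6.2 over the field $F(x)$, and by (F2),
$$R=(F(x)\otimes_FS)*_{F(x)}\mathcal O$$
is a domain. The degree grading of $S$ extends to $R$, with $\mathcal O$ in degree zero. The completion $\widehat R=\prod_iR_i$ is also a domain, as one sees from the terms of lowest degree.

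Since $x$ commutes with $S$, the column modules of the $B_v$, $v\in\Gamma$, form an arrangement in $\widehat R^N$ with $X=x\cdot1$. Let $c=(c_1,\dots,c_N)$.

**Lemma 7.2.** *The map $c$ is regular, and $\rho_c(f),\rho_c(g)$ are nonzero in $\widehat R$.*

*Proof:* Let $k=|v|$. The degree zero part of $V_v$ has rows $cx^iB_{o_k}$, $0\le i<k$, and these lie over the free algebra. The determinant of its image under $\alpha$ is a polynomial in $\tau$. This polynomial is nonzero at $\tau=0$, because $C$ is regular at $o_k$. So the degree zero part is invertible over $\mathcal O$, and $V_v$ is invertible over $\widehat R$.

Let $s$ be another indeterminate. Define a graded homomorphism $\beta:R\to\operatorname{Mat}_d(K(\tau))[s]$ which agrees with $\alpha$ on $\mathcal O$ and takes $h\in S$ of degree $i$ to $s^i\sigma(h)$. It exists because $\sigma(S)$ commutes with $X_0+\tau$. It extends to a homomorphism $\widehat R\to\operatorname{Mat}_d(K(\tau))[[s]]$.

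The matrices $\beta(cx^iB_v)$ have entries in $K[\tau,s]$. At $(\tau,s)=(0,1)$ they become the corresponding matrices for the regular map $C$. By (1.1), the entries of $\beta\rho_c(f)$ are rational functions of $\tau,s$ which are defined at $(0,1)$, and the value of this matrix there is $\rho_C(f)\neq0$. The same holds for $g$. ∎

Since $\widehat R$ is a domain, $\rho_c(fg)\ne0$. Hence $fg\ne0$, and Theorem 3 is proved. ∎
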